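\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{ytableau}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathsf N}
\newcommand{\T}{\mathtt T}
\newcommand{\UU}{\mathtt U}
\newcommand{\PP}{\mathtt P}
\newcommand{\QQ}{\mathtt Q}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\sRSK}{\textup{sRSK}}
\newcommand{\RBiw}{\textup{RBiw}}
\newcommand{\SStd}{\textup{SStd}}

\begin{document}

\title{A short proof of super RSK correspondence with symmetry}
\author{Claude}
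\date{Autonomous unpublished manuscript}

\begin{abstract}
Muth used a form of Haiman's mixed insertion to construct a bijection between restricted superbiwords and pairs of semistandard supertableaux, under which inverting the biword exchanges the two tableaux. We give a short, self-contained proof that his map is bijective and symmetric. The map is computed by a growth diagram whose squares follow Fomin's row rule or column rule according to parity, and repeated letters are controlled by comparing two adjacent squares.
\end{abstract}

\maketitle

\section{Introduction}

The Robinson--Schensted--Knuth (RSK) correspondence \cite{Knuth} matches biwords with pairs of semistandard tableaux of equal shape. It is symmetric: interchanging the two rows of the biword interchanges the two tableaux. When the letters carry parities, the natural objects are restricted superbiwords and semistandard supertableaux. Bonetti, Senato and Venezia \cite{BSV} found a bijection in this setting, but it is not symmetric in general. Muth \cite{Muth} found a symmetric one, denoted $\sRSK$, by adapting the mixed insertion of Haiman \cite{Haiman}.

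In mixed insertion a bumped letter may move to the next row or to the next column, so a bumping path can wind through the tableau. Muth proves bijectivity by showing that each path stays on one side of the preceding one \cite[\S4]{Muth}. For symmetry he checks, by cases, that insertion preserves standardizations \cite[\S3]{Muth}, and then appeals to a theorem of Shimozono and White \cite[Theorem 21]{SW} for biwords without repeated letters.

We prove both results for the same map, over arbitrary alphabets, without comparing bumping paths and without using any result of \cite{Muth}, \cite{SW} or the classical theory. We work with a growth diagram in which a square follows the row rule if its two letters have equal parity, and the column rule otherwise. This diagram is reversible and symmetric by construction. Two columns belonging to copies of the same letter follow the same rule in each row. They can therefore be compared one row at a time, and the winding of the paths plays no role (Lemma \ref{twosquares}). By symmetry this one comparison handles repeated letters in both tableaux. We identify the diagram with the insertion algorithm only at the end, when all the tableaux involved are already known to be semistandard. No extraction algorithm is needed.

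The tools have a long history. Growth diagrams, and the arguments of \S\ref{growthsec}, are due to Fomin \cite{Fomin}; see also \cite{Roby}. Worley \cite{Worley} gives growth diagrams for Haiman's insertions and several variants, in the absence of repeated letters. The closest precedent for our plan is Lam's proof of the semistandard domino correspondence \cite[\S3]{Lam}. From it we take the idea of proving an ascent lemma on two adjacent squares, transferring it by symmetry, and standardizing. Our standardizations are those of \cite{Muth}, described by order conditions. What we add is the proof that this plan works when the rule varies with parity, and that it yields exactly Muth's algorithm, including its treatment of equal letters.

There are other approaches to super RSK. Pak and Postnikov \cite{PP} build a super correspondence from local bijections. Hage \cite{Hage} treats the symmetry of a correspondence based on super row insertion by a matrix-ball construction. That map differs from $\sRSK$: row insertion of two increasing odd letters gives a row, while $\sRSK$ gives a column if the recording letters are even. We know of no earlier proof of the two theorems below other than Muth's.

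The paper is arranged as follows. Notation is fixed in \S\ref{prelimsec}. In \S\ref{growthsec} we recall Muth's insertion and set up the growth diagram, and in \S\ref{addedsec} we compare adjacent columns of the diagram. In \S\ref{rsksec} we prove the first result, as Theorem \ref{main}:

\medskip
\noindent{\bf Theorem 1} (Muth){\bf .} {\em Ordered restricted superbiwords correspond bijectively, under $\sRSK$, to pairs of semistandard supertableaux of equal shape, and contents are preserved.}
\medskip

\noindent In \S\ref{symsec} we read off the second, as Corollary \ref{sym}:

\medskip
\noindent{\bf Theorem 2} (Muth){\bf .} {\em If $\sRSK(\bw)=(\PP,\QQ)$, then $\sRSK(\bw^{\textup{inv}})=(\QQ,\PP)$.}

\section{Preliminaries}\label{prelimsec}

The objects are those of \cite{Muth}. We drop the prefix `super' from now on.

\subsection{Alphabets}
An {\em alphabet} is a totally ordered set in which each letter $x$ has a parity $\bar x\in\Z_2$. It has a second total order $\prec$, which lists the odd letters in decreasing order and then the even letters in increasing order. Equivalently,
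\begin{equation}\label{prec}
\text{if } a<b, \text{ then}\qquad a\prec b \iff \bar b=\ev .
\end{equation}

\subsection{Tableaux}
A {\em node} is a pair $u=(u_\ev,u_\od)$ of positive integers, its row and column numbers. Nodes are partially ordered coordinatewise. For $\delta\in\Z_2$ and $r\geq1$, the $r$th {\em $\delta$-line} is $\N(\delta,r)=\{u\mid u_\delta=r\}$. Thus $\ev$-lines are rows and $\od$-lines are columns.

A {\em shape} is a finite set of nodes which is closed downwards in the partial order. A node is {\em addable} or {\em removable} if adding or removing it gives another shape. A line contains at most one node of each kind. The line $\N(\delta,1)$ always contains an addable node, and
\begin{equation}\label{corners}
\N(\delta,r)\text{ has a removable node}\iff \N(\delta,r+1)\text{ has an addable node},
\end{equation}
since both sides say that the shape has more nodes in line $r$ than in line $r+1$.

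We write
\[
u\to_\delta v \quad\text{if}\quad v_\delta\leq u_\delta \ \text{ and }\ v_{\delta+\od}>u_{\delta+\od}.
\]
So $u\to_\ev v$ means that $v$ is weakly above and strictly right of $u$, and $u\to_\od v$ means that $v$ is weakly left of and strictly below $u$. Both relations are transitive.

\begin{Lemma}\label{dichotomy}
Let $u$ be addable to a shape $\rho$, and let $v$ be addable to $\rho\cup\{u\}$. Then exactly one of $u\to_\ev v$ and $u\to_\od v$ holds, and $u\to_\delta v$ if and only if $v_\delta\leq u_\delta$.
\end{Lemma}

\begin{proof}
We must show that exactly one coordinate of $v$ exceeds that of $u$. At least one does, since $v\notin\rho\cup\{u\}$. If both did, the node $(u_\ev,v_\od)$ would lie strictly between $u$ and $v$. It would then belong to $\rho$, forcing $u\in\rho$.
\end{proof}

A {\em tableau} is a map $\T$ from a shape to an alphabet, and its {\em content} is the multiset of its entries. Outside the shape we put $\T(u)=\infty$, a symbol larger than every letter. The tableau is {\em semistandard} if $u\leq v$ implies $\T(u)\leq\T(v)$, and no letter of parity $\gamma$ occurs twice in a $(\gamma+\od)$-line. That is, even letters do not repeat in columns and odd letters do not repeat in rows. It is {\em standard} if in addition its entries are distinct.

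\subsection{Standardizing tableaux}\label{stdtab}
Let $L$ be a multiset of $k$ letters, listed as $x_1\leq\dots\leq x_k$. Its {\em standardization} is the alphabet $I=\{1<\dots<k\}$ in which $i$ has the parity of $x_i$. For a standard tableau $\UU$ of content $I$, let $\UU^\flat$ be the result of replacing each entry $i$ by $x_i$. We call $\UU$ {\em admissible} if, whenever two nodes $u,v$ carry the same letter $x$ in $\UU^\flat$,
\[
\UU(u)<\UU(v)\implies u\to_{\bar x}v .
\]
By transitivity it is enough to check this when $\UU(v)=\UU(u)+1$.

\begin{Lemma}\label{tableaux}
The map $\UU\mapsto\UU^\flat$ is a shape-preserving bijection from admissible standard tableaux of content $I$ to semistandard tableaux of content $L$.
\end{Lemma}

\begin{proof}
If $\UU$ is admissible then $\UU^\flat$ is semistandard, because nodes related by $\to_\gamma$ lie in different $(\gamma+\od)$-lines.

Conversely, let $\T$ be semistandard, and let $u\neq v$ carry the same letter $x$, of parity $\gamma$. We may assume $u_{\gamma+\od}<v_{\gamma+\od}$. If also $u_\gamma<v_\gamma$, then the node in the $\gamma$-line of $u$ and the $(\gamma+\od)$-line of $v$ lies strictly between them. It carries a second $x$ in the latter line, which is impossible. Hence $\to_\gamma$ totally orders the nodes carrying $x$, and admissibility forces us to number them in this order. The tableau so obtained is standard, since $u\leq v$ excludes $v\to_\gamma u$.
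\end{proof}

\section{Insertion and growth}\label{growthsec}

\subsection{Insertion}\label{insertion}
We recall the {\em $\eps$-insertion} of a letter $x$ into a semistandard tableau $\T$, where $\eps\in\Z_2$ \cite[\S3]{Muth}. Let $>_\ev$ stand for $>$, and let $>_\od$ stand for $\geq$. Start with $z_1=x$ and $r_1=1$, and do the following for $t=1,2,\dots$.
\begin{enumerate}
\item Let $b_t$ be the first node $v$ of $\N(\eps+\bar z_t,r_t)$ with $\T(v)>_\eps z_t$.
\item If $\T(b_t)=\infty$, stop. Otherwise put $z_{t+1}=\T(b_t)$ and $r_{t+1}=(b_t)_{\eps+\bar z_{t+1}}+1$.
\end{enumerate}
The tableau $(\T\xleftarrow{\eps}x)$ is obtained from $\T$ by writing $z_t$ in $b_t$ for every $t$. The last $b_t$ is the {\em added node}. We assume no properties of this procedure, and will not use it until Lemma \ref{identify}.

\subsection{The local rule}
For shapes $\rho,\mu$, write $\rho\sqsubseteq\mu$ if $\rho\subseteq\mu$ and $|\mu\setminus\rho|\leq1$. Suppose we are given a {\em direction} $\delta\in\Z_2$, shapes $\rho\sqsubseteq\mu,\nu$, and a number $m\in\{0,1\}$, where $m=1$ is allowed only if $\rho=\mu=\nu$. We complete the square
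\[
\begin{CD}
\rho @>>> \nu\\
@VVV @VVV\\
\mu @>>> \la
\end{CD}
\]
by Fomin's rule, applied to $\delta$-lines:
\begin{enumerate}
\item[(G1)] If $m=1$, then $\la$ is $\mu$ with its addable node in $\N(\delta,1)$ added.
\item[(G2)] If $\mu=\nu$ and $\mu\setminus\rho=\{u\}$, then $\la$ is $\mu$ with its addable node in $\N(\delta,u_\delta+1)$ added.
\item[(G3)] In all other cases $\la=\mu\cup\nu$.
\end{enumerate}
The square is {\em active} in cases (G1) and (G2). In an inactive square $\rho=\mu\cap\nu$, so opposite edges add the same node, or both add nothing. In every case
\begin{equation}\label{size}
|\la|-|\mu|-|\nu|+|\rho|=m .
\end{equation}

\begin{Lemma}\label{local}
For fixed $\delta,\mu,\nu$, the rule is a bijection from the allowed pairs $(\rho,m)$ to the shapes $\la$ with $\mu,\nu\sqsubseteq\la$.
\end{Lemma}

\begin{proof}
If $\mu\neq\nu$, the only candidates are $(\rho,m)=(\mu\cap\nu,0)$ and $\la=\mu\cup\nu$. Each qualifies exactly when $|\mu\setminus\nu|\leq1$ and $|\nu\setminus\mu|\leq1$. If $\mu=\nu$, then $(\mu,0)$ gives $\la=\mu$, and by \eqref{corners} the other pairs give each addable node of $\mu$ once.
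\end{proof}

\subsection{Growth diagrams}
Let $I$ and $J$ be alphabets with $k$ letters each. We number the letters of each by $1,\dots,k$ in increasing order; $\bar\imath$ always denotes a parity in $I$, and $\bar\jmath$ a parity in $J$. Let $\pi:J\to I$ be a bijection.

The {\em growth diagram} of $\pi$ is the matrix of shapes $\la(i,j)$, $0\leq i,j\leq k$, defined as follows. Put $\la(i,0)=\la(0,j)=\varnothing$. For $i,j\geq1$, obtain $\la(i,j)$ by completing the {\em square $(i,j)$}, whose data are
\[
\rho=\la(i-1,j-1),\qquad \mu=\la(i,j-1),\qquad \nu=\la(i-1,j),\qquad \delta=\bar\imath+\bar\jmath,
\]
with $m=1$ if $\pi(j)=i$ and $m=0$ otherwise. By induction, \eqref{size} gives
\begin{equation}\label{count}
|\la(i,j)|=\#\{j'\leq j\mid \pi(j')\leq i\}.
\end{equation}
In particular $\rho=\mu=\nu$ when $\pi(j)=i$, so the rule always applies.

By \eqref{count}, the last column and the last row grow by one node at each step. Let $\PP(\pi)$ be the standard tableau with $i\in I$ in the node $\la(i,k)\setminus\la(i-1,k)$. Let $\QQ(\pi)$ be the standard tableau with $j\in J$ in the node $\la(k,j)\setminus\la(k,j-1)$.

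\begin{Lemma}\label{standard}
The map $\pi\mapsto(\PP(\pi),\QQ(\pi))$ is a bijection from the set of bijections $J\to I$ to the set of pairs of standard tableaux of equal shape with contents $I$ and $J$. Moreover $\PP(\pi^{-1})=\QQ(\pi)$ and $\QQ(\pi^{-1})=\PP(\pi)$.
\end{Lemma}

\begin{proof}
A pair of tableaux prescribes the last column and the last row. Working backwards with Lemma \ref{local}, we recover uniquely all the shapes and the number $m$ of each square. The shapes $\la(i,0)$ and $\la(0,j)$ are empty, since they lie in $\la(k,0)=\la(0,k)=\varnothing$. Summing \eqref{size} along a row or column of squares shows that exactly one of them has $m=1$. So the pair comes from exactly one $\pi$.

The rule is symmetric in $\mu$ and $\nu$, and $\bar\imath+\bar\jmath=\bar\jmath+\bar\imath$. Hence the growth diagram of $\pi^{-1}$ has the shape $\la(i,j)$ in position $(j,i)$, which gives the last claim.
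\end{proof}

\section{Behavior of added nodes}\label{addedsec}

Throughout this section, $j$ and $j+1$ are letters of $J$ with the same parity $\eps$.

\subsection{Two adjacent squares}
Fix $i\in I$. The squares $(i,j)$ and $(i,j+1)$ have the same direction $\delta=\bar\imath+\eps$. Label an edge of these squares by $u_\delta$ if it adds the node $u$, and by $0$ if it adds nothing:
\[
\begin{CD}
\la(i-1,j-1) @>a>> \la(i-1,j) @>b>> \la(i-1,j+1)\\
@VcVV @VdVV @VVV\\
\la(i,j-1) @>a'>> \la(i,j) @>b'>> \la(i,j+1).
\end{CD}
\]
In an inactive square, opposite labels are equal. In an active square, the top and left labels are equal, and the other two are larger by one. A square whose top and left labels are equal and nonzero is active, since a line has at most one addable node.

\begin{Lemma}\label{twosquares}
If $(a,b)\neq(0,0)$, then $b\leq a$ if and only if $b'\leq a'$.
\end{Lemma}

\begin{proof}
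The comparison could change in only two ways. The first is that $b=a+1$ and only the left square is active. But then $d=a+1=b\neq0$, so the right square is active. The second is that $b=a$ and only the right square is active. But then $c=d=b=a\neq0$, so the left square is active.
\end{proof}

\subsection{Successive added nodes}
Applying the lemma in each row gives the following counterpart of the corollary on added nodes in \cite[\S4]{Muth}.

\begin{Theorem}\label{ascent}
Let $u$ and $v$ be the nodes of $\QQ(\pi)$ containing $j$ and $j+1$. Then
\[
u\to_\eps v\iff\pi(j)\prec\pi(j+1).
\]
\end{Theorem}

\begin{proof}
Let $p$ be the larger of $\pi(j)$ and $\pi(j+1)$ in the order $<$. By \eqref{count}, for each $i\geq p$ the chain $\la(i,j-1)\sqsubseteq\la(i,j)\sqsubseteq\la(i,j+1)$ adds two nodes, first $u^i$ and then $v^i$. By Lemma \ref{dichotomy} there is a unique $\gamma_i\in\Z_2$ with $u^i\to_{\gamma_i}v^i$. For $i>p$, Lemmas \ref{dichotomy} and \ref{twosquares} say that $\gamma_{i-1}=\bar\imath+\eps$ if and only if $\gamma_i=\bar\imath+\eps$. Hence $\gamma_p=\dots=\gamma_k$, and $u\to_\eps v$ if and only if $\gamma_p=\eps$.

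Now apply the same two lemmas in row $p$.
\begin{enumerate}
\item[(a)] If $p=\pi(j+1)$, then $b=0<a$. So $b'\leq a'$ and $\gamma_p=\bar p+\eps$.
\item[(b)] If $p=\pi(j)$, then $a=0<b$. So $b'>a'$ and $\gamma_p=\bar p+\eps+\od$.
\end{enumerate}
Thus $\gamma_p=\eps$ exactly when $p$ is even in case (a), or odd in case (b). By \eqref{prec}, this is the condition $\pi(j)\prec\pi(j+1)$.
\end{proof}

\section{Super RSK correspondence}\label{rsksec}

\subsection{Biwords}
Let $\X$ and $\Y$ be alphabets. A {\em biword} is a finite sequence of {\em biletters} $(x,y)\in\X\times\Y$. It is {\em ordered} if the right letters weakly increase under $<$ and, among biletters with the same right letter, the left letters weakly increase under $\prec$. It is {\em restricted} if no biletter with $\bar x\neq\bar y$ is repeated.

Fix multisets $L=\{x_1\leq\dots\leq x_k\}$ in $\X$ and $R=\{y_1\leq\dots\leq y_k\}$ in $\Y$. Let $\RBiw(L,R)^\trianglelefteq$ be the set of ordered restricted biwords whose left letters form $L$ and whose right letters form $R$. Let $\SStd(L,R)$ be the set of pairs of semistandard tableaux of equal shape with contents $L$ and $R$.

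\subsection{Standardizing biwords}
Let $I$ and $J$ be the standardizations of $L$ and $R$, as in \S\ref{stdtab}. A bijection $\pi:J\to I$ gives a biword
\[
\pi^\flat=\big((x_{\pi(1)},y_1),\dots,(x_{\pi(k)},y_k)\big).
\]
We call $\pi$ {\em admissible} if
\begin{enumerate}
\item[(A1)] $\pi(j)\prec\pi(j')$ whenever $j<j'$ and $y_j=y_{j'}$;
\item[(A2)] $\pi^{-1}(i)\prec\pi^{-1}(i')$ whenever $i<i'$ and $x_i=x_{i'}$.
\end{enumerate}

\begin{Lemma}\label{admissible}
The bijection $\pi$ is admissible if and only if $\PP(\pi)$ and $\QQ(\pi)$ are admissible.
\end{Lemma}

\begin{proof}
It is enough to check (A1) for $j'=j+1$. So by Theorem \ref{ascent}, (A1) holds if and only if $\QQ(\pi)$ is admissible. Applied to $\pi^{-1}$, this says that (A2) holds if and only if $\QQ(\pi^{-1})=\PP(\pi)$ is admissible.
\end{proof}

\begin{Lemma}\label{biwords}
The map $\pi\mapsto\pi^\flat$ is a bijection from the set of admissible $\pi$ to $\RBiw(L,R)^\trianglelefteq$.
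\end{Lemma}

\begin{proof}
Put $I_x=\{i\mid x_i=x\}$ and $J_y=\{j\mid y_j=y\}$. For any bijection $\pi$, put $J_{xy}=J_y\cap\pi^{-1}(I_x)$ and $I_{xy}=\pi(J_{xy})$. The size of these two sets is the multiplicity of $(x,y)$ in $\pi^\flat$. If $x_i\neq x_{i'}$, then $i\prec i'$ if and only if $x_i\prec x_{i'}$. Within $I_x$, the order $\prec$ is $<$ for even $x$ and $>$ for odd $x$. The same holds for $J$. Hence (A1) is equivalent to (a) and (b) below, and (A2) to (c) and (d):
\begin{enumerate}
\item[(a)] each $J_y$ is cut into consecutive intervals $J_{xy}$, in the $\prec$-order of the letters $x$;
\item[(b)] $\pi:J_{xy}\to I_{xy}$ is increasing for even $x$ and decreasing for odd $x$;
\item[(c)] each $I_x$ is cut into consecutive intervals $I_{xy}$, in the $\prec$-order of the letters $y$;
\item[(d)] $\pi:J_{xy}\to I_{xy}$ is increasing for even $y$ and decreasing for odd $y$.
\end{enumerate}
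If $\pi$ is admissible, then $\pi^\flat$ is ordered by (a), and restricted by (b) and (d).

Conversely, let $\bw\in\RBiw(L,R)^\trianglelefteq$. Its multiplicities determine the sets $J_{xy}$ and $I_{xy}$ through (a) and (c). Exactly one bijection $J_{xy}\to I_{xy}$ satisfies (b) and (d), since these conditions coincide if $\bar x=\bar y$, and otherwise the sets have at most one element. For the resulting $\pi$, the biword $\pi^\flat$ is ordered and has the multiplicities of $\bw$, so it equals $\bw$.
\end{proof}

\subsection{Super RSK algorithm}
Muth's map is defined as follows \cite[\S5]{Muth}. Given $\bw\in\RBiw(L,R)^\trianglelefteq$, begin with two empty tableaux and read the biletters in order. For each biletter $(x,y)$, replace the first tableau $\T$ by $(\T\xleftarrow{\bar y}x)$, and write $y$ in the second tableau at the added node. The final pair is $\sRSK(\bw)$.

\begin{Lemma}\label{identify}
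Let $\pi$ be admissible. Then each insertion in the computation of $\sRSK(\pi^\flat)$ terminates in a semistandard tableau, and
\[
\sRSK(\pi^\flat)=\big(\PP(\pi)^\flat,\QQ(\pi)^\flat\big).
\]
\end{Lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\sigma:J\setminus\{k\}\to I\setminus\{\pi(k)\}$ be the restriction of $\pi$. It inherits (A1) and (A2), and $\sigma^\flat$ is $\pi^\flat$ without its last biletter. By \eqref{count}, rows $\pi(k)-1$ and $\pi(k)$ of the growth diagram of $\pi$ agree outside column $k$. So deleting row $\pi(k)$ and column $k$ leaves the growth diagram of $\sigma$. Put $\UU=\PP(\sigma)$, keeping the names of the letters of $I$. Then
\[
\la(i,k-1)=\{v\mid\UU(v)\leq i\}\qquad\text{for all } i,
\]
and $\QQ(\sigma)$ is $\QQ(\pi)$ without the entry $k$. By Lemma \ref{admissible}, $\UU$ is admissible. By induction, the first $k-1$ biletters produce the tableaux $\T=\UU^\flat$ and $\QQ(\sigma)^\flat$. It remains to compare the last column of squares with the $\eps$-insertion of $x_{\pi(k)}$ into $\T$, where $\eps=\bar y_k$.

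\smallskip
{\em The last column.} Let $i_1<\dots<i_n$ be the indices $i$ for which the square $(i,k)$ is active, and let $b_t$ be the node that (G1) or (G2) adds in the square $(i_t,k)$. By \eqref{count}, the top edge of $(i,k)$ adds nothing for $i\leq\pi(k)$, so $i_1=\pi(k)$. Opposite edges of an inactive square add the same node. Therefore, for $t\geq2$, the square $(i_t,k)$ uses (G2) with $u=b_{t-1}$, and the bottom edge of the whole column adds $b_n$. This gives
\[
\UU(b_{t-1})=i_t\quad(2\leq t\leq n),\qquad \UU(b_n)=\infty,\qquad \QQ(\pi)(b_n)=k.
\]
For the same reason, every letter other than $i_1,\dots,i_n$ has the same node in $\PP(\pi)$ as in $\UU$. So $\PP(\pi)$ is obtained from $\UU$ by writing $i_t$ in $b_t$ for every $t$.

Put $z_t=x_{i_t}$ and $\delta_t=\eps+\bar z_t$. Put $r_1=1$, and $r_t=(b_{t-1})_{\delta_t}+1$ for $t\geq2$. By (G1) and (G2), $b_t$ is the first node of $\N(\delta_t,r_t)$ outside $\la(i_t,k-1)$, that is, the first node $v$ of this line with $\UU(v)>i_t$. We claim that
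\begin{equation}\label{ties}
\UU(v)>i_t\iff\T(v)>_\eps z_t\qquad\text{for all } v\in\N(\delta_t,r_t).
\end{equation}
Granting this, $z_t$, $r_t$ and $b_t$ obey the recursion of \S\ref{insertion}, which stops at $t=n$. So the insertion has added node $b_n$ and result $\PP(\pi)^\flat$. This tableau is semistandard by Lemmas \ref{admissible} and \ref{tableaux}, and the induction is complete.

\smallskip
{\em Proof of \eqref{ties}.} The equivalence is clear if $\T(v)\neq z_t$. Suppose $\T(v)=z_t$, and put $h=\UU(v)$. Then $h\neq i_t$, because $i_t$ is absent from $\UU$ if $t=1$, and lies in the preceding line if $t\geq2$. We must show that $h<i_t$ if $\eps=\ev$, and $h>i_t$ if $\eps=\od$.
\begin{enumerate}
\item[(a)] Let $t=1$. By (A2), $h<i_1$ if and only if $\pi^{-1}(h)\prec k$ in $J$. Since $\pi^{-1}(h)<k$, this holds if and only if $\eps=\ev$, by \eqref{prec}.
\item[(b)] Let $t\geq2$. Write $u=b_{t-1}$ and $\gamma=\bar z_t$, so that $\UU(u)=i_t$ and $v_{\gamma+\eps}=u_{\gamma+\eps}+1$. Recall that $\UU$ is admissible. If $h>i_t$, then $u\to_\gamma v$, so $v_\gamma\leq u_\gamma$ and hence $\eps=\od$. If $h<i_t$, then $v\to_\gamma u$, so $v_{\gamma+\od}<u_{\gamma+\od}$ and hence $\eps=\ev$.\qedhere
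\end{enumerate}
\end{proof}

\begin{Theorem}[Super RSK correspondence]\label{main}
The map $\sRSK$ is a bijection from $\RBiw(L,R)^\trianglelefteq$ to $\SStd(L,R)$.
\end{Theorem}

\begin{proof}
By Lemma \ref{identify}, $\sRSK$ is the composite
\[
\pi^\flat\ \longmapsto\ \pi\ \longmapsto\ (\PP(\pi),\QQ(\pi))\ \longmapsto\ (\PP(\pi)^\flat,\QQ(\pi)^\flat).
\]
The first map is a bijection onto the admissible $\pi$, by Lemma \ref{biwords}. The second is a bijection onto the pairs of admissible standard tableaux of equal shape, by Lemmas \ref{standard} and \ref{admissible}. The third is a bijection onto $\SStd(L,R)$, by Lemma \ref{tableaux}.
\end{proof}

\section{Symmetry}\label{symsec}

The {\em inversion} of $\bw\in\RBiw(L,R)^\trianglelefteq$ is the biword $\bw^{\textup{inv}}\in\RBiw(R,L)^\trianglelefteq$ obtained by replacing each biletter $(x,y)$ with $(y,x)$ and putting the result in order.

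\begin{Corollary}[Super RSK symmetry]\label{sym}
Let $\bw\in\RBiw(L,R)^\trianglelefteq$. If $\sRSK(\bw)=(\PP,\QQ)$, then $\sRSK(\bw^{\textup{inv}})=(\QQ,\PP)$.
\end{Corollary}

\begin{proof}
Write $\bw=\pi^\flat$ with $\pi$ admissible. Inverting $\pi$ exchanges (A1) and (A2), so $\pi^{-1}$ is admissible for $(R,L)$. The biword $(\pi^{-1})^\flat$ consists of the reversed biletters of $\bw$, and it is ordered by Lemma \ref{biwords}. So it equals $\bw^{\textup{inv}}$. By Lemmas \ref{identify} and \ref{standard},
\[
\sRSK(\bw^{\textup{inv}})=\big(\PP(\pi^{-1})^\flat,\QQ(\pi^{-1})^\flat\big)=\big(\QQ(\pi)^\flat,\PP(\pi)^\flat\big)=(\QQ,\PP).\qedhere
\]
\end{proof}

\begin{Example}
We recompute the example of \cite[\S\S5--6]{Muth}. Both alphabets are $\hat1<1<\hat2<2<\hat3<3$, where a caret marks an odd letter, and
\[
\bw=\big((\hat3,\hat1),(1,\hat2),(2,2),(3,2),(\hat3,\hat3),(\hat3,\hat3),(\hat2,3),(\hat1,3)\big).
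\]
The admissible bijection has values $7,2,4,8,6,5,3,1$. Its growth diagram is shown below, with row $i$ headed by $x_i$ and column $j$ by $y_j$. Shapes are given by their row lengths, and the positions $(\pi(j),j)$ are boxed.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
 &\hat1&\hat2&2&2&\hat3&\hat3&3&3\\ \hline
\hat1&\varnothing&\varnothing&\varnothing&\varnothing&\varnothing&\varnothing&\varnothing&\boxed{1}\\
1&\varnothing&\boxed{1}&1&1&1&1&1&11\\
\hat2&\varnothing&1&1&1&1&1&\boxed{11}&21\\
2&\varnothing&1&\boxed{2}&2&2&2&21&22\\
\hat3&\varnothing&1&2&2&2&\boxed{3}&31&32\\
\hat3&\varnothing&1&2&2&\boxed{3}&31&32&33\\
\hat3&\boxed{1}&11&21&21&31&311&321&331\\
3&1&11&21&\boxed{31}&41&411&421&431
\end{array}
\]
The last column and the last row give
\[
\ytableausetup{centertableaux,boxsize=1.5em}
\sRSK(\bw)=\left(\;
\begin{ytableau}
\hat1&\hat2&\hat3&3\\
1&2&\hat3\\
\hat3
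\end{ytableau}
\;,\;\;
\begin{ytableau}
\hat1&2&2&\hat3\\
\hat2&3&3\\
\hat3
\end{ytableau}
\;\right),
\]
in agreement with \cite{Muth}. The active squares of the last column are in rows $1,2,3,4,6$. They add the nodes $(1,1)$, $(2,1)$, $(1,2)$, $(2,2)$, $(2,3)$, which form the bumping path of the last insertion. Exchanging the rows and columns of the table, without changing its entries, gives the growth diagram for $\bw^{\textup{inv}}$.
\end{Example}

\begin{thebibliography}{BSV}

\bibitem[BSV]{BSV}
F. Bonetti, D. Senato and A. Venezia, The Robinson--Schensted correspondence for the fourfold algebra, {\em Boll. Un. Mat. Ital. B (7)} {\bf 2} (1988), 541--554.

\bibitem[F]{Fomin}
S. Fomin, Schensted algorithms for dual graded graphs, {\em J. Algebraic Combin.} {\bf 4} (1995), 5--45.

\bibitem[Hag]{Hage}
N. Hage, A super Robinson--Schensted--Knuth correspondence with symmetry and the super Littlewood--Richardson rule, {\tt arXiv:2206.15451}.

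\bibitem[Hai]{Haiman}
M. D. Haiman, On mixed insertion, symmetry, and shifted Young tableaux, {\em J. Combin. Theory Ser. A} {\bf 50} (1989), 196--225.

\bibitem[K]{Knuth}
D. E. Knuth, Permutations, matrices, and generalized Young tableaux, {\em Pacific J. Math.} {\bf 34} (1970), 709--727.

\bibitem[L]{Lam}
T. Lam, Growth diagrams, domino insertion and sign-imbalance, {\em J. Combin. Theory Ser. A} {\bf 107} (2004), 87--115; {\tt arXiv:math/0308265}.

\bibitem[M]{Muth}
R. Muth, Super RSK correspondence with symmetry, {\em Electron. J. Combin.} {\bf 26}(2) (2019), \#P2.27. Section numbers refer to {\tt arXiv:1711.00420}.

\bibitem[PP]{PP}
I. Pak and A. Postnikov, Oscillating tableaux, $S_p\times S_q$-modules, and Robinson--Schensted--Knuth correspondence, preprint, 1994.

\bibitem[R]{Roby}
T. Roby, {\em Applications and extensions of Fomin's generalization of the Robinson--Schensted correspondence to differential posets}, Ph.D. thesis, MIT, 1991.

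\bibitem[SW]{SW}
M. Shimozono and D. E. White, A color-to-spin domino Schensted algorithm, {\em Electron. J. Combin.} {\bf 8} (2001), \#R21.

\bibitem[W]{Worley}
D. R. Worley, On the combinatorics of tableaux---Graphical representation of insertion algorithms, {\tt arXiv:2306.11140}.

\end{thebibliography}

\end{document}
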